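\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Da}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[The Stokes operator with measurable coefficients]{The Stokes operator with measurable coefficients\\ in bounded Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

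\begin{document}

\begin{abstract}
We study the Stokes resolvent problem with bounded measurable coefficients and the no-slip condition in a bounded Lipschitz domain of $\IR^d$. We obtain resolvent estimates, maximal regularity, and a bounded $H^\infty$-calculus on $L^p_\sigma$ for $2\le p<2d/(d-2)+\eps$, and for the dual exponents whenever the Helmholtz decomposition exists. In the plane the resolvent estimate holds up to and including $p=\infty$. For $d\ge3$ the exponent $2d/(d-2)$ is optimal. Results of this kind were previously available only on the whole space. As an application, we solve the three-dimensional Navier--Stokes equations with measurable viscosity for data in $L^3_\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\IR^d$, $d\ge2$, be a bounded Lipschitz domain. This paper is about the generalized Stokes resolvent problem
\begin{equation}\label{eq:res}
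\left\{\begin{aligned}
\lambda u-\dv(\mu\nabla u)+\nabla\phi&=f+\dv(F)&&\text{in }\Omega,\\
\dv(u)&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
with coefficients $\mu\in L^\infty(\Omega;\mathcal L(\IC^{d\times d}))$. Writing $\fa(u,v)=\int_\Omega\mu\nabla u\cdot\overline{\nabla v}$, we assume only that, for some $\mu_\bullet,\mu^\bullet>0$,
\begin{equation}\label{eq:ell}
\|\mu\|_\infty\le\mu^\bullet,\qquad \operatorname{Re}\fa(v,v)\ge\mu_\bullet\|\nabla v\|_2^2\quad\text{for all }v\in W^{1,2}_0(\Omega;\IC^d).
\end{equation}
By Korn's inequality, this covers the stress $\nu(x)(\nabla u+\nabla u^{\top})$ for any measurable viscosity $\nu$ that lies between two positive constants. Fix $\omega\in[0,\pi/2)$ such that $|\arg\fa(v,v)|\le\omega$ for all nonzero $v$ in \eqref{eq:ell}. The parameter $\lambda$ is zero or lies in a sector $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$ with $0<\theta<\pi-\omega$.

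Let $L^p_\sigma(\Omega)$ and $W^{1,2}_{0,\sigma}(\Omega)$ be the closures of the solenoidal test fields in $L^p$ and in $W^{1,2}$. For $p\geq 2$ one has $L^p_\sigma=L^2_\sigma\cap L^p$. The Helmholtz projection $\IP$ is the orthogonal projection of $L^2$ onto $L^2_\sigma$. It is bounded on $L^p$ for $p$ in a neighborhood of $[3/2,3]$ if $d\ge3$ and of $[4/3,4]$ if $d=2$, and these intervals are optimal among Lipschitz domains \cite{FMM,Mi}.

For $\mu=\mathrm{Id}$, Shen \cite{Sh1} proved $L^p$-resolvent estimates for $|1/p-1/2|<1/(2d)+\eps$ and $d\ge3$. Gabel and Tolksdorf \cite{GT} settled the planar case in the same range, including maximal regularity and the $H^\infty$-calculus. Geng and Shen \cite{GS} later reached $p=\infty$ in planar Lipschitz domains and in $C^1$-domains, and Liang \cite{Li} obtained maximal regularity in $C^1$-domains. Recently, Shen \cite{Sh2} proved resolvent estimates in three-dimensional Lipschitz domains in the sharp range $p>3/2-\eps$. For variable coefficients, the $L^p$-theory on domains \cite{So,BP,AT} rests on freezing the coefficients and needs them to be at least continuous.

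With measurable coefficients, the natural range for elliptic systems is $|1/p-1/2|<1/d+\eps$; see \cite{Au,Da,To3}. Tolksdorf \cite{To1} established resolvent estimates and maximal regularity for the Stokes system on $\IR^d$ for $|1/p-1/2|<1/d$, and Haardt \cite{Ha} developed the whole-space theory further. On $\IR^d$ the pressure is a singular integral of $\mu\nabla u$, so its $L^2$-norm decays like $|\lambda|^{-1/2}$. Under the no-slip condition it decays no faster than $|\lambda|^{-1/4}$, even for $\mu=\mathrm{Id}$ \cite{To2}. To our knowledge, it has remained open whether the whole-space results survive in the presence of a no-slip boundary, even if $\Omega$ is a ball. We show that they do.

\begin{theorem}\label{thm:res}
There is $\eps>0$, depending only on $\Omega$, $\mu_\bullet$, and $\mu^\bullet$, with the following property. Let $0<\theta<\pi-\omega$, $\lambda\in\Sigma_\theta\cup\{0\}$, $f\in L^2_\sigma(\Omega)\cap L^p(\Omega;\IC^d)$, and $F=0$. Then the weak solution $u\in W^{1,2}_{0,\sigma}(\Omega)$ of \eqref{eq:res} satisfies
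\begin{align}
(1+|\lambda|)\|u\|_p&\le C\|f\|_p&&\text{if }2\le p\le\infty\text{ and }\frac12-\frac1p<\frac1d+\eps,\label{eq:main}\\
(1+|\lambda|)^{1/2}\|\nabla u\|_p&\le C\|f\|_p&&\text{if }\frac{2d}{d+2}<p<2+\eps.\label{eq:grad}
\end{align}
The constant $C$ depends only on $\Omega$, $\mu_\bullet$, $\mu^\bullet$, $\omega$, $\theta$, and $p$.
\end{theorem}

Let $A=A_2$ be the operator on $L^2_\sigma(\Omega)$ associated with the restriction of $\fa$ to $W^{1,2}_{0,\sigma}(\Omega)$. Its adjoint $A^*$ is of the same type. Call $p\in(1,\infty)$ \emph{admissible} if
\[
\Big|\frac1p-\frac12\Big|<\frac1d+\eps
\]
and if, in case $p<2$, the projection $\IP$ is bounded on $L^p$. The admissible exponents include $[4/3,\infty)$ for $d=2$ and $[3/2,6]$ for $d=3$. If $d\ge6$, or if $d\ge3$ and $\Omega$ is of class $C^1$, they include $[\frac{2d}{d+2},\frac{2d}{d-2}]$. For admissible $p>2$, let $A_p$ be the part of $A$ in $L^p_\sigma(\Omega)$. For admissible $p<2$, let $A_p$ be the adjoint of $(A^*)_{p'}$.

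\begin{corollary}\label{cor:sg}
For admissible $p$, the operator $-A_p$ generates an exponentially stable analytic semigroup on $L^p_\sigma(\Omega)$. If $d=2$, then $\|e^{-tA}f\|_\infty\le C\|f\|_\infty$ for all $t>0$ and all bounded $f\in L^2_\sigma(\Omega)$.
\end{corollary}

\begin{theorem}\label{thm:mr}
For admissible $p$ and $1<q<\infty$, the operator $A_p$ has maximal $L^q$-regularity on $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:hinf}
For admissible $p$ and $\omega<\nu<\pi$, the operator $A_p$ has a bounded $H^\infty(\Sigma_\nu)$-calculus.
\end{theorem}

The upper limit for $p$ cannot be raised, however smooth the boundary is.

\begin{theorem}\label{thm:sharp}
Let $d\ge3$, let $p>2d/(d-2)$, and let $\Omega$ be the unit ball. There are real, symmetric, uniformly positive definite coefficients $\mu\in L^\infty$ such that $(\lambda+A)^{-1}$ does not map $L^p_\sigma(\Omega)$ into $L^p$ for any $\lambda\ge0$.
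\end{theorem}

By duality, the exponent $2d/(d+2)$ cannot be lowered either. In view of \cite{Sh2}, both ends of the interval $[3/2,6]$ are thus optimal for $d=3$.

The proofs follow the scheme of Gabel and Tolksdorf \cite{GT}, which goes back to Shen \cite{Sh1}. It starts from a Rellich-type boundary estimate and a weak reverse H\"older estimate that is uniform in $\lambda$. An $\ell^2$-valued extrapolation then gives $\cR$-sectoriality, and a comparison argument of Kunstmann and Weis \cite{KW} gives the $H^\infty$-calculus. In \cite{GT} the boundary estimate is that of the $L^2$-Dirichlet problem for the resolvent system. It relies on layer potentials and is not available for measurable $\mu$.

We therefore apply the Rellich estimate to the Neumann Laplacian, which governs the pressure whatever $\mu$ is. The main new ingredient is Proposition~\ref{prop:pressure}. It bounds the oscillation of the pressure by an explicit positive kernel acting on the stress, and it uses neither boundary values of $\nabla u$ nor any information on $\mu$. This kernel is controlled by a two-parameter maximal operator. As a result, the reverse H\"older estimate is needed only at the single scale $|\lambda|^{-1/2}$.

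Several further ideas are borrowed. Non-local Caccioppoli inequalities for rough Stokes systems are due to Tolksdorf \cite{To1}. Absorbing the pressure on balls much larger than $|\lambda|^{-1/2}$, with the help of a Neumann problem, is the method of Abe, Giga, and Hieber \cite{AGH} and of Geng and Shen \cite{GS}. That solenoidal data allow one to go beyond the Helmholtz range in Lipschitz domains was shown for $\mu=\mathrm{Id}$ in \cite{GS,Sh2}.

Our last result concerns the Navier--Stokes equations
\begin{equation}\label{eq:nse}
u'+Au=-\IP\dv(u\otimes u),\qquad u(0)=u_0.
\end{equation}

\begin{theorem}\label{thm:nse}
Let $d=3$ and $u_0\in L^3_\sigma(\Omega)$. Then \eqref{eq:nse} has a mild solution $u\in C([0,T);L^3_\sigma(\Omega))$ for some $T>0$. One can take $T=\infty$ if $\|u_0\|_3$ is below a threshold that depends only on $\Omega$, $\mu_\bullet$, and $\mu^\bullet$.
\end{theorem}

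\section{Local and non-local estimates for the resolvent problem}

After a dilation we may assume that $\Omega$ has diameter $1$. Constants hidden in $\lesssim$ and $\simeq$ depend only on $\Omega$, $\mu_\bullet$, $\mu^\bullet$, $\omega$, $\theta$, and the exponents involved. They never depend on $\lambda$, on radii, or on the parameter $N$ introduced below. For $x\in\overline\Omega$ and $h\ge0$ put
\[
\delta(x)=\dist(x,\partial\Omega),\qquad\Omega(x,r)=\Omega\cap B(x,r),\qquad\av{h}_r(x)=r^{-d}\int_{\Omega(x,r)}h.
\]
For $0<t\le r\le4$ we have $|\Omega(x,r)|\simeq r^d$ and $|\Omega(x,r)\cap\{\delta<t\}|\lesssim r^{d-1}t$. Fubini's theorem gives
\begin{equation}\label{eq:fub}
\int_\Omega\av{h}_r\,w=\int_\Omega h\,\av{w}_r,\qquad\int_\Omega h\simeq\int_\Omega\av{h}_r.
\end{equation}

There is $\kappa\ge1$ such that, for all such $x$ and $r$, one finds a domain $U=U(x,r)$ with $\Omega(x,r)\subset U\subset\Omega(x,\kappa r)$ and the following two properties. Poincar\'e's inequality holds on $U$ with constant $\lesssim r$. Moreover, each $g\in L^2(U)$ of mean zero can be written as
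\begin{equation}\label{eq:bog}
g=\dv(z),\qquad z\in W^{1,2}_0(U;\IC^d),\qquad r^{-1}\|z\|_2+\|\nabla z\|_2\lesssim\|g\|_2.
\end{equation}
Indeed, for small $r$ take a ball or a Lipschitz cylinder that is star-shaped with respect to a ball of radius $\simeq r$, and otherwise take $U=\Omega$. See \cite[Sect.~III.3]{Ga}.

\subsection{Two estimates for the Neumann problem}

For $g\in L^2(\Omega)$ of mean zero, let $\psi\in W^{1,2}(\Omega)$ solve
\begin{equation}\label{eq:neu}
\int_\Omega\nabla\psi\cdot\nabla v=-\int_\Omega gv\qquad\text{for all }v\in W^{1,2}(\Omega).
\end{equation}
The first lemma is an integrated Rellich estimate. We prove it by a domain variation in the manner of Savar\'e \cite{Sa}.

\begin{lemma}\label{lem:rellich}
For $x\in\Omega$ and $0<s\le R\le1$,
\[
\int_{\Omega(x,R)\cap\{\delta<s\}}|\nabla\psi|^2\lesssim\frac sR\int_{\Omega(x,2R)}\big(|\nabla\psi|^2+R^2|g|^2\big).
\]
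\end{lemma}

\begin{proof}
We may assume that $s/R$ is small. Cover the set on the left by boundedly many balls $B(z,R'/2)$ with $z\in\partial\Omega$ and $R'=cR$. Here $c$ is so small that $B(z,2R')\subset B(x,2R)$ and that, after a rotation, $\Omega$ coincides in $B(z,4R')$ with a Lipschitz epigraph $\{y_d>\gamma(y')\}$.

Choose $\eta\in C_c^\infty(B(z,2R'))$ with $0\le\eta\le1$, $\eta=1$ on $B(z,R')$, and $|\nabla\eta|\le2/R'$. For $0\le t\le R'/4$, the map $T_t(y)=y+t\eta(y)e_d$ is a diffeomorphism of $\IR^d$. It is the identity outside $B(z,2R')$ and maps $\Omega$ into $\Omega$. The image $T_t\Omega$ omits every $y\in\Omega(z,R'/2)$ with $y_d<\gamma(y')+t$, because such a point is the image of $y-te_d\notin\Omega$.

Write $V=\Omega(z,2R')$. A change of variables and the identity $\psi\circ T_t-\psi=\int_0^t\eta\,(\partial_d\psi)\circ T_{t'}\,dt'$ give
\[
\int_\Omega|\nabla(\psi\circ T_t)|^2\le\int_{T_t\Omega}|\nabla\psi|^2+\frac{Ct}{R}\int_V|\nabla\psi|^2,\qquad\|\psi\circ T_t-\psi\|_{L^2(\Omega)}\lesssim t\|\nabla\psi\|_{L^2(V)}.
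\]
The function $\psi$ minimizes $\frac12\int_\Omega|\nabla v|^2+\operatorname{Re}\int_\Omega g\overline v$. Comparing it with $\psi\circ T_t$, we obtain
\[
\int_{\Omega\setminus T_t\Omega}|\nabla\psi|^2\lesssim\frac tR\|\nabla\psi\|_{L^2(V)}^2+t\|g\|_{L^2(V)}\|\nabla\psi\|_{L^2(V)}.
\]
Since $y_d-\gamma(y')\simeq\delta(y)$, it remains to take for $t$ a fixed multiple of $s$.
\end{proof}

Next, let $x\in\Omega$ and $R\le1$. Suppose that $v\in W^{1,2}(\Omega)$ is harmonic in $\Omega(x,R)$ and has vanishing weak normal derivative on $\partial\Omega\cap B(x,R)$. There is $\alpha\in(0,1/2]$, depending only on $\Omega$, such that
\begin{equation}\label{eq:dgn}
\osc_{\Omega(x,s)}v\lesssim(s/R)^\alpha R^{1-d/2}\|\nabla v\|_{L^2(\Omega)},\qquad0<s\le R/2.
\end{equation}
This is the De Giorgi--Nash estimate, applied after flattening the boundary and reflecting evenly (cf.\ \cite{Ni}), combined with Poincar\'e's inequality on $U(x,R)$. We fix this $\alpha$.

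\begin{lemma}\label{lem:decay}
Let $x\in\Omega$ and $0<r\le1$. Suppose that $g$ vanishes outside $\Omega(x,2r)$ and that $\|g\|_2=r^{-d/2}$. For $R\ge r$ put
\[
\vartheta(R)=\frac r\tau\Big(\frac\tau R\Big)^\alpha,\qquad\text{where }\tau=\min\{r+\delta(x),R\}.
\]
Then $\|\nabla\psi\|_2\lesssim r^{1-d/2}$, and $\|\nabla\psi\|_{L^2(\Omega\setminus B(x,R))}\lesssim\vartheta(R)R^{1-d/2}$ for $R\ge8r$.
\end{lemma}

\begin{proof}
For the first bound, test \eqref{eq:neu} with $\overline\psi$ and use Poincar\'e's inequality on $U(x,2r)$.

For the second bound we may assume $R\le1$. Let $Y\in L^2(\Omega;\IC^d)$ vanish on $B(x,R)$ and satisfy $\|Y\|_2=1$. Let $\nabla v$ be the orthogonal projection of $Y$ onto $\nabla W^{1,2}(\Omega)$. Then $v$ obeys \eqref{eq:dgn}. Since $g$ has mean zero and $\|g\|_1\lesssim1$,
\[
\Big|\int_\Omega Y\cdot\nabla\psi\Big|=\Big|\int_\Omega gv\Big|\lesssim\osc_{\Omega(x,2r)}v.
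\]
If $\tau\le8r$, then $\vartheta(R)\simeq(r/R)^\alpha$ and we use \eqref{eq:dgn} with $s=2r$. If $\tau>8r$, then $B(x,\tau/2)\subset\Omega$. The interior gradient estimate for harmonic functions bounds the last oscillation by a multiple of $(r/\tau)\osc_{B(x,\tau/2)}v$, and we use \eqref{eq:dgn} with $s=\tau/2$.
\end{proof}

\subsection{The oscillation of the pressure}

For $0<r\le1$ and $x,y\in\Omega$ we abbreviate
\[
\zeta=r+|x-y|,\qquad\tau=\min\{r+\delta(x),\zeta\},\qquad\rho=\min\{r+\delta(y),\zeta\},
\]
and we define
\[
k_r(x,y)=\Big(\frac r\tau\Big)^{3/2}\Big(\frac\tau\zeta\Big)^\alpha\frac1{\zeta^{d-1}\rho}.
\]
The coefficients $\mu$ play no role in the following proposition. What matters is that $G$ is solenoidal and that the power of $N$ is less than $2$.

\begin{proposition}\label{prop:pressure}
Let $S\in L^2(\Omega;\IC^{d\times d})$, $G\in L^2_\sigma(\Omega)$, and $\phi\in L^2(\Omega)$ satisfy $-\dv(S)+\nabla\phi=G$ in $\Omega$. Let $\ell>0$, $N\ge1$, and $r=N\ell\le1$. Then, for all $x\in\Omega$,
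\[
\inf_{c\in\IC}\av{|\phi-c|^2}_{2r}(x)\lesssim N^{5/4}\int_\Omega k_r(x,y)\big(|S(y)|^2+\ell^2|G(y)|^2\big)\,dy.
\]
\end{proposition}

\begin{proof}
Fix $x$, so that $\zeta$, $\tau$, and $\rho$ are functions of $y$. By duality it suffices to bound $|\int_\Omega\phi g|^2$ for functions $g$ of mean zero as in Lemma~\ref{lem:decay}. Let $\psi$ solve \eqref{eq:neu}.

\medskip\noindent\textbf{Step 1: a test field that is almost a gradient.}
Put $\chi=\min\{1,(\delta/\ell-1)_+\}$. Write $1-\chi=\sum_i\chi_i$ on $\Omega$, where $\chi_i$ is Lipschitz and supported in $B(x_i,\ell)$, with $|\chi_i|+\ell|\nabla\chi_i|\lesssim1$. The points $x_i\in\Omega$ satisfy $\delta(x_i)\le2\ell$ and are chosen so that the sets $U_i=U(x_i,\ell)$ have bounded overlap.

The function $\dv(\chi_i\nabla\psi)=\chi_ig+\nabla\chi_i\cdot\nabla\psi$ belongs to $L^2(U_i)$. It has mean zero by \eqref{eq:neu} with $v=\chi_i$. By \eqref{eq:bog} it is the divergence of some $z_i\in W^{1,2}_0(U_i;\IC^d)$ with
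\begin{equation}\label{eq:zi}
\ell^{-1}\|z_i\|_2+\|\nabla z_i\|_2\lesssim\|g\|_{L^2(U_i)}+\ell^{-1}\|\nabla\psi\|_{L^2(U_i)}.
\end{equation}
Since $\psi\in W^{2,2}_{\mathrm{loc}}(\Omega)$, the field $\Psi=\chi\nabla\psi+\sum_iz_i$ lies in $W^{1,2}_0(\Omega;\IC^d)$, and $\dv(\Psi)=g$. We test the equation with $\Psi$ and use $\int_\Omega G\cdot\nabla\psi=0$. This gives
\begin{equation}\label{eq:test}
\int_\Omega\phi g=\int_\Omega S\cdot\nabla\Psi-\int_\Omega G\cdot(\Psi-\nabla\psi),\qquad\Psi-\nabla\psi=\sum_i(z_i-\chi_i\nabla\psi).
\end{equation}

\medskip\noindent\textbf{Step 2: a weighted bound for the test field.}
Put $\rho_\ell=\min\{\ell+\delta(y),\zeta\}$ and
\[
m(y)=\vartheta(\zeta)^2\zeta^{-d}\Big(\frac\zeta r\Big)^{\alpha/2}\Big(\frac\zeta{\rho_\ell}\Big)^{1+\alpha/2}.
\]
The functions $\zeta$, $\tau$, and $\rho_\ell$ are $1$-Lipschitz in $y$. On each $U_i$ we have $\rho_\ell\simeq\ell$, and $m$ is comparable to a constant there.

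If $\delta(y)>\ell$, then the ball $B=B(y,\rho_\ell(y)/4)$ lies in $\Omega$, and both $\rho_\ell$ and $m$ are comparable to constants on $B$. Interior regularity gives
\[
\|\nabla^2\psi\|_{L^2(\frac12B)}\lesssim\|g\|_{L^2(B)}+\rho_\ell(y)^{-1}\|\nabla\psi\|_{L^2(B)}.
\]
Cover $\{\delta>\ell\}$ by such balls $\frac12B$ so that the balls $B$ have bounded overlap. Together with \eqref{eq:zi} we obtain
\begin{equation}\label{eq:I}
\int_\Omega\frac{|\nabla\Psi|^2+\ell^{-2}|\Psi-\nabla\psi|^2}{m}\lesssim\int_\Omega\frac{|g|^2}{m}+\int_\Omega\frac{|\nabla\psi|^2}{\rho_\ell^2\,m}.
\end{equation}

We claim that the right-hand side is $\lesssim1$. For the first term this holds because $m\gtrsim r^{-d}$ on $\Omega(x,2r)$. For the second, split $\Omega$ into the shells $X_R=\{R\le\zeta<2R\}$, where $R=2^jr\le2$ and $j\ge0$. On $X_R$,
\[
\frac1{\rho_\ell^2\,m}\lesssim\frac{R^{d-2}}{\vartheta(R)^2}\Big(\frac rR\Big)^{\alpha/2}\Big(1+\frac R\delta\Big)^{1-\alpha/2}.
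\]
Cover $X_R$ by boundedly many balls $B(z,R/8)$ with $z\in X_R$. Summing Lemma~\ref{lem:rellich} over dyadic $s$ yields
\[
\int_{\Omega(z,R/8)}\Big(1+\frac R\delta\Big)^{1-\alpha/2}|\nabla\psi|^2\lesssim\int_{\Omega(z,R/4)}\big(|\nabla\psi|^2+R^2|g|^2\big)\lesssim\vartheta(R)^2R^{2-d}.
\]
The last inequality is Lemma~\ref{lem:decay}. Indeed, if $R\ge16r$, then $B(z,R/4)$ does not meet $B(x,R/2)$, and $g$ vanishes on it. If $R<16r$, then $\vartheta(R)\simeq1$ and the first bound of that lemma applies. Hence $X_R$ contributes $\lesssim(r/R)^{\alpha/2}$, and the claim follows by summation.

\medskip\noindent\textbf{Step 3: conclusion.}
By \eqref{eq:test}, \eqref{eq:I}, and the Cauchy--Schwarz inequality,
\[
\Big|\int_\Omega\phi g\Big|^2\lesssim\int_\Omega\big(|S|^2+\ell^2|G|^2\big)\,m.
\]
Finally, $\rho_\ell\ge\rho/N$, $\rho\ge r$, $\tau\ge r$, and $\alpha\le1/2$. Therefore
\[
m\le N^{1+\alpha/2}\Big(\frac r\tau\Big)^2\Big(\frac\tau\zeta\Big)^{2\alpha}\Big(\frac\zeta r\Big)^\alpha\frac1{\zeta^{d-1}\rho}
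=N^{1+\alpha/2}\Big(\frac r\tau\Big)^{2-\alpha}\Big(\frac\tau\zeta\Big)^{\alpha}\frac1{\zeta^{d-1}\rho}\le N^{5/4}k_r.\qedhere
\]
\end{proof}

\subsection{Weighted estimates}

The kernel $k_r$ concentrates on thin boundary layers, so we use a maximal operator that includes averages over such layers. For $y\in\Omega$ and $0<t\le R$, let
\[
Q(y,R,t)=\Omega(y,R)\cap\{\delta<t\}\quad\text{if }t<R,\qquad Q(y,R,R)=\Omega(y,R),
\]
and define
\[
\cM w(z)=\sup_{Q(y,R,t)\ni z}\frac1{R^{d-1}t}\int_{Q(y,R,t)}|w|.
\]

\begin{lemma}\label{lem:max}
The operator $\cM$ is bounded on $L^q(\Omega)$ for $1<q<\infty$.
\end{lemma}

\begin{proof}
The flow of a smooth vector field transversal to $\partial\Omega$ gives a bi-Lipschitz identification of a boundary strip of $\Omega$ with $\partial\Omega\times(0,t_0)$. Under it, $\delta$ is comparable to the second coordinate. If $t<R$ and $t$ is small, then $Q(y,R,t)$ is contained in the product of a surface ball of radius $CR$ and the interval $(0,Ct)$. These averages are dominated by the composition of the Hardy--Littlewood operators on $\partial\Omega$ and on $(0,t_0)$, which is bounded on $L^q$. The averages with $t=R$ are dominated by the Hardy--Littlewood operator on $\IR^d$. All remaining ones are $\lesssim\|w\|_1$.
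\end{proof}

We call $0\le w\in L^1(\Omega)$ a \emph{$K$-weight} if $\cM w\le Kw$ almost everywhere. For $0<r\le1$, $R\ge r$, and $z\in\Omega(y,r)$ we have $\av{w}_R(y)\le\cM w(z)$. Thus every $K$-weight satisfies
\begin{equation}\label{eq:weight}
\av{w}_R\le Kw,\qquad\av{w}_R\lesssim K\av{w}_r.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $0<r\le1$, let $h\ge0$, and let $w$ be a $K$-weight. Then
\[
\int_\Omega k_r(x,y)h(y)\,dy\lesssim\sup_\Omega\,\av{h}_r\qquad\text{and}\qquad\int_\Omega k_r(x,y)w(x)\,dx\lesssim K\av{w}_r(y).
\]
\end{lemma}

\begin{proof}
The function $k_r(x,\cdot)$ changes by at most a fixed factor on balls of radius $r$. By \eqref{eq:fub}, the first bound therefore reduces to $\int_\Omega k_r(x,y)\,dy\lesssim1$. Now $k_r\le(r/\zeta)^\alpha\zeta^{1-d}\rho^{-1}$, and $\int_{R\le\zeta<2R}\rho^{-1}\,dy\lesssim R^{d-1}\log(2R/r)$. Summation over $R=2^jr$ proves the first bound.

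For the second bound, fix $y$. For $t=2^ir\le R=2^jr$ with $i\ge0$, let $X$ be the set of $x$ with $R\le\zeta<2R$ and $t\le\tau<2t$. Put $s=\min\{r+\delta(y),R\}$ and $t'=\max\{s,t\}$. On $X$ we have
\[
k_r(x,y)\lesssim(r/t)^{3/2}(t/R)^\alpha R^{1-d}s^{-1}.
\]
Both $X$ and $\Omega(y,r)$ are contained in $Q(y,2R,2t')$. This is clear if $t'=R$. If $t'<R$, then $2t\le R$, so that $\tau=r+\delta(x)$ and $\delta<2t$ on $X$. In this case also $s=r+\delta(y)$, so that $\delta<s$ on $\Omega(y,r)$.

It follows that $\int_Xw\lesssim R^{d-1}t'\cM w(z)$ for each $z\in\Omega(y,r)$. Averaging in $z$ gives $\int_Xw\lesssim KR^{d-1}t'\av{w}_r(y)$. Since $t'/s\le t/r$, the set $X$ contributes $\lesssim K(r/t)^{1/2}(t/R)^\alpha\av{w}_r(y)$. This is summable over $i$ and $j$.
\end{proof}

We return to \eqref{eq:res}, with $f\in L^2_\sigma(\Omega)$, $F\in L^2(\Omega;\IC^{d\times d})$, and $\lambda\in\Sigma_\theta\cup\{0\}$. Because $\theta+\omega<\pi$,
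\begin{equation}\label{eq:coerc}
|\lambda|\|v\|_2^2+\|\nabla v\|_2^2\lesssim\big|\lambda\|v\|_2^2+\fa(v,v)\big|,\qquad v\in W^{1,2}_0(\Omega;\IC^d).
\end{equation}
Hence there is a unique weak solution $u\in W^{1,2}_{0,\sigma}(\Omega)$, with a pressure $\phi\in L^2(\Omega)$. Put
\[
\ell=(1+|\lambda|)^{-1/2},\qquad\En=\ell^{-4}|u|^2+\ell^{-2}|\nabla u|^2,\qquad\Da=|f|^2+\ell^{-2}|F|^2.
\]
Testing with $u$ and using Poincar\'e's inequality gives
\begin{equation}\label{eq:L2}
\int_\Omega\En\lesssim\int_\Omega\Da.
\end{equation}

\begin{proposition}\label{prop:weighted}
For every $K\ge1$ and every $K$-weight $w$,
\[
\int_\Omega\En\,\av{w}_{2\ell}\le C_K\int_\Omega\Da\,w,
\]
where $C_K$ is independent of $\lambda$, $w$, and the data. Moreover, $\sup_\Omega\av{\En}_{2\ell}\lesssim\|\Da\|_\infty$.
\end{proposition}

\begin{proof}
Let $N\ge2$ and $r=N\ell$. Assume first that $r\le1$, so that $|\lambda|\simeq\ell^{-2}$. Fix $x\in\Omega$ and $c\in\IC$. Let $\eta\in C_c^\infty(B(x,2r))$ satisfy $0\le\eta\le1$, $\eta=1$ on $B(x,r)$, and $|\nabla\eta|\le2/r$.

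We test \eqref{eq:res} with $\eta^2u$, using $\phi-c$ as the pressure. Observe that $\dv(\eta^2u)=2\eta u\cdot\nabla\eta$ and
\[
\mu\nabla u\cdot\overline{\nabla(\eta^2u)}=\mu\big(\nabla(\eta u)-u\otimes\nabla\eta\big)\cdot\overline{\big(\nabla(\eta u)+u\otimes\nabla\eta\big)}.
\]
Then \eqref{eq:coerc} with $v=\eta u$ and Young's inequality give
\[
\ell^{-2}\|\eta u\|_2^2+\|\nabla(\eta u)\|_2^2\lesssim\int_{\Omega(x,2r)}\Big(\ell^2|f|^2+|F|^2+\frac{|u|^2}{r^2}+\frac{\ell^2}{r^2}|\phi-c|^2\Big).
\]
Proposition~\ref{prop:pressure} applies with $S=\mu\nabla u+F$ and $G=f-\lambda u\in L^2_\sigma(\Omega)$. Here $|S|^2+\ell^2|G|^2\lesssim\ell^2(\En+\Da)$. After multiplication by $\ell^{-2}r^{-d}$, we arrive at the non-local Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\av{\En}_r(x)\lesssim\av{\Da+N^{-2}\En}_{2r}(x)+N^{-3/4}\int_\Omega k_r(x,y)(\En+\Da)(y)\,dy.
\end{equation}

Multiply \eqref{eq:cacc} by $w(x)$ and integrate. By \eqref{eq:fub}, \eqref{eq:weight}, and Lemma~\ref{lem:kernel},
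\[
\int_\Omega\En\,\av{w}_r\lesssim K\int_\Omega\big(\Da+N^{-3/4}\En\big)\av{w}_r.
\]
These integrals are finite because $\av{w}_r$ is bounded. We fix $N=N(K)$ so large that the last term can be absorbed. Since $\av{w}_{2\ell}\le N^d\av{w}_r$ and $\av{w}_r\le Kw$, the first assertion follows if $N\ell\le1$. If $N\ell>1$, then $\av{w}_{2\ell}\le N^d\int_\Omega w$ and $\int_\Omega w\lesssim Kw$ almost everywhere, so that it follows from \eqref{eq:L2}.

For the second assertion, let $M=\sup_\Omega\av{\En}_r$, which is finite. By \eqref{eq:cacc}, a covering of $\Omega(x,2r)$, and Lemma~\ref{lem:kernel}, we have $M\lesssim\|\Da\|_\infty+N^{-3/4}M$. Choose $N$ large, and use \eqref{eq:L2} again if $N\ell>1$.
\end{proof}

\subsection{A weak reverse H\"older estimate}

At the scale $\ell$, the term $\lambda u$ may be treated as a right-hand side. The following lemma is then a version of a classical estimate of Giaquinta and Modica \cite{GM}.

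\begin{lemma}\label{lem:rh}
There is $q_0\in(2,3)$, depending only on $\Omega$, $\mu_\bullet$, and $\mu^\bullet$, such that the following holds. Let $1/p_0=1/q_0-1/d$ if $d\ge3$ and $p_0=\infty$ if $d=2$. If $F=0$, then
\[
\av{|\ell^{-2}u|^{p_0}}_\ell^{2/p_0}+\av{|\ell^{-1}\nabla u|^{q_0}}_\ell^{2/q_0}\lesssim\av{\En+\Da}_{2\ell}\qquad\text{on }\Omega.
\]
For $p_0=\infty$, the first term at $x$ stands for $\|\ell^{-2}u\|_{L^\infty(\Omega(x,\ell))}^2$.
\end{lemma}

\begin{proof}
Extend $u$ by zero, fix $x\in\Omega$, and let $G=f-\lambda u$. Let $Y$ be the gradient of the Newtonian potential of $G\mathbf 1_{\Omega(x,2\ell)}$, normalized so that $\dv(Y)=G$ in $\Omega(x,2\ell)$. With $q_1=2+2/d$, Young's convolution inequality gives
\[
\Big(\ell^{-d}\int_{B(x,2\ell)}|Y|^{q_1}\Big)^{2/q_1}\lesssim\ell^2\av{|G|^2}_{2\ell}(x).
\]
Moreover, $-\dv(\mu\nabla u+Y)+\nabla\phi=0$ in $\Omega(x,2\ell)$.

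Let $\Lambda=2+4\kappa$, and let $B=B(y,s)$ be a ball that meets $\Omega$ and satisfies $\Lambda B\subset B(x,2\ell)$. There is a set $U=U(y',4s)$ with $\Omega\cap2B\subset U\subset\Lambda B$. By \eqref{eq:bog}, the mean $\phi_U$ of $\phi$ on $U$ satisfies
\[
\|\phi-\phi_U\|_{L^2(U)}\lesssim\|\nabla u\|_{L^2(U)}+\|Y\|_{L^2(U)}.
\]
Let $b$ be the mean of $u$ on $2B$ if $2B\subset\Omega$, and let $b=0$ otherwise. Test with $\eta^2(u-b)$, where $\eta$ is a cut-off function between $B$ and $2B$. For each $\beta\in(0,1)$ this gives
\[
\int_B|\nabla u|^2\le\beta\int_{\Lambda B}|\nabla u|^2+C_\beta\int_{\Lambda B}|Y|^2+\frac{C_\beta}{s^2}\int_{2B}|u-b|^2.
\]
If $2B\not\subset\Omega$, then $u$ vanishes on a fixed portion of $4B$. In both cases, the Sobolev--Poincar\'e inequality yields
\[
s^{-d-2}\int_{2B}|u-b|^2\lesssim\Big(s^{-d}\int_{4B}|\nabla u|^{\frac{2d}{d+2}}\Big)^{\frac{d+2}d}.
\]
For small $\beta$, Gehring's lemma in the form of \cite[Ch.~V, Prop.~1.1]{Gi} applies, after a covering that replaces $\Lambda$ by $2$. It provides $q_0\in(2,q_1)$ with
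\[
\av{|\nabla u|^{q_0}}_\ell^{2/q_0}(x)\lesssim\av{|\nabla u|^2+\ell^2|G|^2}_{2\ell}(x)\lesssim\ell^2\av{\En+\Da}_{2\ell}(x).
\]
The bound for $u$ follows from the embedding $W^{1,q_0}\subset L^{p_0}$ on $B(x,\ell)$.
\end{proof}

From now on $\eps=1/2-1/q_0$. For $2\le p<\infty$, the condition $1/2-1/p<1/d+\eps$ then means $p<p_0$. Also $2+\eps\le q_0$, and $p=\infty$ occurs in \eqref{eq:main} only if $d=2$.

\section{Functional analytic properties of the generalized Stokes operator}

\subsection{Resolvent estimates and maximal regularity}

A family $\mathcal T$ of operators on a closed subspace of $L^p$, $1<p<\infty$, is \emph{$\cR$-bounded} if
\[
\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p
\]
for all finite choices of $T_j\in\mathcal T$ and $f_j$. We prove that, for admissible $p$ and $0<\theta<\pi-\omega$,
\begin{equation}\label{eq:R}
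\big\{(1+|\lambda|)(\lambda+A_p)^{-1}:\lambda\in\Sigma_\theta\cup\{0\}\big\}\quad\text{is $\cR$-bounded on }L^p_\sigma(\Omega).
\end{equation}
For $p=2$ this is \eqref{eq:L2}.

\subsection*{Step 1: an $\ell^2$-valued extrapolation}

Consider finitely many solutions $u_j$ of \eqref{eq:res}, with parameters $\lambda_j$ and data $f_j$, $F_j$. Let $\ell_j$, $\En_j$, and $\Da_j$ be the associated quantities. Let $2<p<s\le\infty$, and suppose that functions $V_j$ satisfy
\begin{equation}\label{eq:loc}
\av{|V_j|^s}_{\ell_j}^{2/s}\lesssim\av{\En_j+\Da_j}_{2\ell_j}\qquad\text{on }\Omega.
\end{equation}
We claim that
\begin{equation}\label{eq:sq}
\Big\|\Big(\sum_j|V_j|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_j\Da_j\Big)^{1/2}\Big\|_p.
\end{equation}

Let $q=(p/2)'$ and $a=(s/2)'$, so that $1\le a<q$. Take $W\ge0$ with $\|W\|_q=1$, and put $\widetilde W=(\cM(W^a))^{1/a}$. By Lemma~\ref{lem:max}, $\|\widetilde W\|_q\lesssim1$. Following Rubio de Francia \cite{RdF}, let $K\ge1$ be at least twice the norm of $\cM$ on $L^q$, and put
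\[
w=\sum_{n\ge0}K^{-n}\cM^n\widetilde W.
\]
Then $w$ is a $K$-weight, $\widetilde W\le w$, and $\|w\|_q\lesssim1$. We use in turn \eqref{eq:fub} with H\"older's inequality, then \eqref{eq:loc} with \eqref{eq:fub}, and finally Proposition~\ref{prop:weighted} with \eqref{eq:weight}:
\[
\int_\Omega|V_j|^2W\lesssim\int_\Omega\av{|V_j|^s}_{\ell_j}^{2/s}\av{W^a}_{\ell_j}^{1/a}\lesssim\int_\Omega(\En_j+\Da_j)\av{w}_{2\ell_j}\lesssim\int_\Omega\Da_j\,w.
\]
The weight $w$ is the same for all $j$. Summing over $j$, applying H\"older's inequality, and taking the supremum over $W$ proves \eqref{eq:sq}.

\subsection*{Step 2: the case $p>2$}

Let $F_j=0$. By Lemma~\ref{lem:rh}, estimate \eqref{eq:loc} holds for $V_j=\ell_j^{-2}u_j$ and $s=p_0$. Hence \eqref{eq:sq} gives \eqref{eq:R} and \eqref{eq:main} for $2<p<p_0$. The choice $V_j=\ell_j^{-1}\nabla u_j$ and $s=q_0$ gives \eqref{eq:grad} for $2<p<q_0$. If $d=2$, then Lemma~\ref{lem:rh} and the second part of Proposition~\ref{prop:weighted} give \eqref{eq:main} for $p=\infty$.

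\subsection*{Step 3: the case $p<2$}

Let $p<2$ be admissible. Since $\IP$ is bounded on $L^p$, the space $L^p_\sigma(\Omega)$ is the dual of $L^{p'}_\sigma(\Omega)$. Thus \eqref{eq:R} follows by dualizing the same statement for $(A^*)_{p'}$.

To prove \eqref{eq:grad}, let $2d/(d+2)<p<2$ and $F\in L^{p'}(\Omega;\IC^{d\times d})$. Let $v$ solve \eqref{eq:res} with $\overline\lambda$ and $\mu^*$ in place of $\lambda$ and $\mu$, and with right-hand side $\dv(F)$. By Sobolev's inequality on balls, $\ell^{-2}v$ satisfies \eqref{eq:loc} with $s=2d/(d-2)$ if $d\ge3$, and with any finite $s$ if $d=2$. So \eqref{eq:sq} gives $\|v\|_{p'}\lesssim\ell\|F\|_{p'}$. For $u=(\lambda+A)^{-1}f$ we obtain
\[
\Big|\int_\Omega\nabla u\cdot\overline F\Big|=\Big|\int_\Omega f\cdot\overline v\Big|\lesssim\ell\|f\|_p\|F\|_{p'}.
\]

\subsection*{Step 4: conclusion}

Theorem~\ref{thm:res} is proved. By \eqref{eq:R}, the operator $A_p$ is invertible and sectorial of angle at most $\omega<\pi/2$. It is densely defined because $L^p_\sigma(\Omega)$ is reflexive. This gives the first part of Corollary~\ref{cor:sg}. The second part follows by inserting \eqref{eq:main} with $p=\infty$ into the Cauchy integral for $e^{-tA}$. By Weis' theorem \cite[Thm.~4.2]{We}, the negative generator of a bounded analytic semigroup on a closed subspace of $L^p$ has maximal regularity if the operators $\lambda(\lambda+A_p)^{-1}$ are $\cR$-bounded on a sector of angle greater than $\pi/2$. Hence \eqref{eq:R} implies Theorem~\ref{thm:mr}.\qed

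\subsection{Boundedness of the $H^\infty$-calculus}

We prove Theorem~\ref{thm:hinf} by the comparison method of \cite{KW}, as in \cite{GT}. Since $\IP$ may be unbounded on $L^p$, we use another projection. By duality we may assume $2<p<p_0$. Functions on $\Omega$ are extended by zero, and $H^t$ denotes the $L^2$-Sobolev space on $\IR^d$. Multiplication by $\mathbf 1_\Omega$ is bounded on $H^t$ for $|t|<1/2$.

\subsection*{Step 1: a projection and a norm equivalence}

Bogovski\u{\i}'s operator $\mathcal B$ maps $C_c^\infty(\Omega)$ into $C_c^\infty(\Omega;\IC^d)$ and inverts the divergence on functions of mean zero. By \cite{GHH} it extends boundedly from $W^{s,q}_0(\Omega)$ to $W^{s+1,q}_0(\Omega;\IC^d)$ for $1<q<\infty$ and $s>-2+1/q$. For $s<0$, the space $W^{s,q}_0(\Omega)$ is the dual of $W^{-s,q'}(\Omega)$. Consequently,
\[
\Pi f=\mathbf 1_\Omega f-\mathcal B\dv(\mathbf 1_\Omega f)
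\]
defines a bounded projection of $L^q(\IR^d;\IC^d)$ onto $L^q_\sigma(\Omega)$ for all $1<q<\infty$. It is also bounded on $H^{1/4}$ and on $H^{-1/4}$.

By Kato's theorem \cite{Ka1}, both $A^{1/8}$ and $(A^*)^{1/8}$ have domain $[L^2_\sigma,W^{1,2}_{0,\sigma}]_{1/4}$. This space equals $L^2_\sigma\cap H^{1/4}$, and $\IP$ is bounded on $H^{1/4}(\Omega)$; see \cite[Thm.~2.12 and Prop.~2.16]{MM}. Therefore
\begin{equation}\label{eq:equiv}
\|A^{t/2}v\|_2\simeq\|v\|_{H^t}\qquad\text{for }t=\pm\tfrac14\text{ and }v\in L^2_\sigma(\Omega)\cap H^{1/4}.
\end{equation}
For $t=-1/4$ this follows by duality, since $v$ has the same pairing with a field $y$ on $\Omega$ as with $\IP y$.

\subsection*{Step 2: almost orthogonality}

Let $h$ be holomorphic on $\Sigma_\nu$ with $|h|\le1$ and with polynomial decay at $0$ and $\infty$. We have to show that $\|h(A)f\|_p\lesssim\|f\|_p$ on $L^p_\sigma(\Omega)$. Put
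\[
\varphi(z)=(1+z/4)^{-1}-(1+z)^{-1},\qquad h_k(z)=h(z)\varphi(4^{-k}z).
\]
Then $|\varphi(z)|\lesssim\min\{|z|,|z|^{-1}\}$ on $\Sigma_\nu$ and $\sum_{k\in\IZ}h_k=h$. The Cauchy integral formula shows that $\|A^\gamma h_k(A)\|_{\mathcal L(L^2_\sigma)}\lesssim4^{k\gamma}$ for $|\gamma|\le1/4$.

Fix $p_1\in(p,p_0)$. The same formula expresses $h_k(A)$ as an integral of the operators $z(z-A)^{-1}$ against a measure of mass $\lesssim1$. By \eqref{eq:R}, the family $\{h_k(A)\}_k$ is therefore $\cR$-bounded on $L^{p_1}_\sigma(\Omega)$, uniformly in $h$.

Let $(Q_j)_{j\ge0}$ be smooth, self-adjoint, inhomogeneous Littlewood--Paley operators on $\IR^d$ with $\sum_jQ_j^2=\mathrm{Id}$. Let $Q_j=0$ for $j<0$. For $m,n,k\in\IZ$ put
\[
T^{m,n}_k=Q_{k+m}\,h_k(A)\,\Pi\,Q_{k+n}.
\]
For $t,t'\in\{\pm1/4\}$, Step 1 gives
\[
\|T_k^{m,n}\|_{\mathcal L(L^2)}\lesssim2^{-(k+m)t}\,\|A^{(t-t')/2}h_k(A)\|_{\mathcal L(L^2_\sigma)}\,2^{(k+n)t'}\lesssim2^{-mt+nt'}.
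\]
With the appropriate signs, the right-hand side is $2^{-(|m|+|n|)/4}$.

The operators $Q_j$ are $\cR$-bounded on $L^{p_1}$. So the map $(f_k)\mapsto(T^{m,n}_kf_k)$ is bounded on $L^{p_1}(\IR^d;\ell^2)$, uniformly in $m$ and $n$. By interpolation, its norm on $L^p(\IR^d;\ell^2)$ is $\lesssim2^{-\beta(|m|+|n|)}$ for some $\beta>0$.

\subsection*{Step 3: conclusion}

Let $f\in L^p_\sigma(\Omega)$ and $g\in L^2(\Omega;\IC^d)$. Since $f=\Pi f$,
\[
(h(A)f,g)=\sum_{m,n}\sum_k\big(T^{m,n}_kQ_{k+n}f,\,Q_{k+m}g\big).
\]
The series converges absolutely by the $L^2$-bounds of Step 2. The Littlewood--Paley inequalities in $L^p$ and $L^{p'}$ show that the inner sum is $\lesssim2^{-\beta(|m|+|n|)}\|f\|_p\|g\|_{p'}$. Summation over $m$ and $n$ proves Theorem~\ref{thm:hinf}.\qed

\section{Mild solutions to the Navier--Stokes equations with measurable viscosity}

We prove Theorem~\ref{thm:nse} by Kato's iteration \cite{Ka2}. Let $d=3$. For $F\in L^2(\Omega;\IC^{3\times3})$, define $e^{-tA}\IP\dv(F)$ by the Cauchy integral of the solutions of \eqref{eq:res} with $f=0$. By \eqref{eq:L2}, its $L^2$-norm is $\lesssim t^{-1/2}\|F\|_2$ and the $L^2$-norm of its gradient is $\lesssim t^{-1}\|F\|_2$. The Gagliardo--Nirenberg inequality then gives
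\begin{equation}\label{eq:bil}
\|e^{-tA}\IP\dv(F)\|_3\lesssim t^{-3/4}\|F\|_2,\qquad\|e^{-tA}\IP\dv(F)\|_4\lesssim t^{-7/8}\|F\|_2.
\end{equation}

In the same way, $e^{-tA}\Pi$ maps $L^2$ to $L^6$ with norm $\lesssim t^{-1/2}$. By Corollary~\ref{cor:sg}, it is uniformly bounded on $L^{18/5}$. The Riesz--Thorin theorem yields
\begin{equation}\label{eq:lin}
t^{1/8}\|e^{-tA}u_0\|_4\lesssim\|u_0\|_3,\qquad u_0\in L^3_\sigma(\Omega).
\end{equation}
The left-hand side tends to zero as $t\to0$, because $L^4_\sigma$ is dense in $L^3_\sigma$ and the semigroup is bounded on $L^4_\sigma$.

Let $X_T$ be the Banach space of continuous functions $u\colon(0,T)\to L^4_\sigma(\Omega)$ with $t^{1/8}\|u(t)\|_4\to0$ as $t\to0$ and with finite norm $\sup_tt^{1/8}\|u(t)\|_4$. Put
\[
\mathcal N(u,v)(t)=\int_0^te^{-(t-s)A}\IP\dv\big(u(s)\otimes v(s)\big)\,ds.
\]
We have $\int_0^t(t-s)^{-7/8}s^{-1/4}\,ds=Ct^{-1/8}$ and $\int_0^t(t-s)^{-3/4}s^{-1/4}\,ds=C$. By \eqref{eq:bil}, the map $\mathcal N$ is therefore bounded from $X_T\times X_T$ to $X_T$, uniformly in $T\in(0,\infty]$. Moreover, $\mathcal N(u,v)$ belongs to $C([0,T);L^3_\sigma)$ and vanishes at $t=0$.

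The contraction principle solves $u=e^{-tA}u_0-\mathcal N(u,u)$ in $X_T$ as soon as $e^{-tA}u_0$ is small in $X_T$. This is the case for small $T$, and by \eqref{eq:lin} also for $T=\infty$ if $\|u_0\|_3$ is small. Since the semigroup is strongly continuous on $L^3_\sigma(\Omega)$, the solution lies in $C([0,T);L^3_\sigma)$.\qed

\appendix

\section{The proof of Theorem~\ref{thm:sharp}}

We use a solenoidal variant of De Giorgi's example \cite{DG}; for elliptic systems, the link to the failure of $L^p$-bounds is due to Davies \cite{Da}. Choose $q$ with $2d/(d-2)<q<p$, and put $\beta=d/q<(d-2)/2$. Let $Jx=(-x_2,x_1,0,\dots,0)$ and $e=x/|x|$. The field $v(x)=|x|^{-\beta-1}Jx$ is solenoidal and lies in $W^{1,2}_{\mathrm{loc}}(\IR^d)$, but not in $L^q$ near the origin. Define
\begin{align*}
P&=\nabla v=|x|^{-\beta-1}\big(J-(\beta+1)\,Je\otimes e\big),\\
Z&=|x|^{-\beta-1}\big(J+b\,Je\otimes e+c\,e\otimes Je\big),
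\end{align*}
where
\[
b=\frac{2(\beta+1)}{d-2-2\beta},\qquad c=\beta+1-(d-2-\beta)b.
\]
Direct calculation gives, for $x\ne0$,
\begin{align*}
\dv(Z)&=\big(-(\beta+1)+(d-2-\beta)b+c\big)|x|^{-\beta-2}Je=0,\\
Z\cdot P&=\big(2-(\beta+1+\beta b+c)|Je|^2\big)|x|^{-2\beta-2}=2|x|^{-2\beta-2}.
\end{align*}
Since $\beta+1<d-1$, the first identity holds on all of $\IR^d$ in the sense of distributions. The second shows that $P$ does not vanish. Put
\[
\mu\xi=\frac{Z\cdot\xi}{Z\cdot P}\,Z+\xi-\frac{P\cdot\xi}{|P|^2}\,P.
\]
These coefficients are real, symmetric, homogeneous of degree zero, and smooth away from the origin. They are nonnegative, and $\mu\xi\cdot\overline\xi=0$ forces $\xi\in\IC P$ and $Z\cdot\xi=0$, hence $\xi=0$. By compactness of the sphere, $\mu$ is uniformly positive definite. Finally, $\mu\nabla v=Z$.

Let $\eta\in C_c^\infty(\Omega)$ be radial and equal to $1$ near the origin. Then $u=\eta v$ belongs to $W^{1,2}_{0,\sigma}(\Omega)$, and $\dv(\mu\nabla u)\in C_c^\infty(\Omega;\IC^d)$. On the ball, $\IP$ is bounded on $L^s$ for all $1<s<\infty$. Thus $f=Au$ lies in $L^p_\sigma(\Omega)$, whereas $u\notin L^q$.

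Suppose that $T=(\lambda+A)^{-1}$ maps $L^p_\sigma(\Omega)$ into $L^p$ for some $\lambda\ge0$. Then $T\IP$ is bounded on $L^p$ by the closed graph theorem, and it is compact on $L^2$. By Krasnosel'ski\u{\i}'s interpolation theorem it is compact on $L^q$. The operator $\mathrm{Id}-\lambda T=AT$ is injective on $L^2_\sigma(\Omega)$, so it is bijective on $L^q_\sigma(\Omega)$ by the Fredholm alternative. Since $(\mathrm{Id}-\lambda T)u=Tf\in L^q_\sigma(\Omega)$, we conclude that $u\in L^q$. This is a contradiction.\qed

\end{document}
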